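# Sharp Statistics of Stationary Points of Kac Polynomial Potentials in Many Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary points (SPs) of a polynomial of fixed degree $D\ge3$ in $N$ variables whose coefficients are independent standard Gaussians. As $N\to\infty$, the number of real SPs divided by $(D-1)^{N/2}$ converges in $L^2$ to an explicit constant. The mean number of minima, its variance, and the probability that a de Sitter minimum exists all equal $e^{-(c_*+o(1))N^2}$, with an explicit $c_*\approx0.184$. This is smaller than the exponent $(\ln3)/4\approx0.275$ previously used to describe numerical data for this model. We also find the index of the SPs to leading order and the limiting histogram of Hessian eigenvalues.

## I. Introduction

The landscape of a potential $V$ on $\mathbb R^N$ is organised by its stationary points (SPs), the solutions of $\nabla V=0$. For random $V$, their number and stability matter in the study of glasses, cosmology and string vacua [1–3]. Two Gaussian polynomial models are classical [4]. In the Kac model, all monomial coefficients have the same variance. In the Kostlan model, the variances are multinomial coefficients, which makes the law orthogonally invariant.

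Mehta, Niemerg and Sun [5] computed all SPs of sampled Kac potentials with $N\le11$ and degree $D\le5$. They observed exponential growth of the number of SPs and rapid decay of the number of minima, and they called for an analytical study of the variances. Their benchmarks were upper bounds of Dedieu and Malajovich [6] for the Kostlan model. These are of order $(D-1)^{N/2}$ for SPs and $e^{-(\ln3/4+o(1))N^2}$ for minima.

The sharp theory developed so far mostly relies on invariance. This includes first moments [2,7], concentration for spherical spin glasses [8], and concentration for systems of independent invariant equations [9]. Beyond invariance, the determinant estimates of [10] and the complexity formulas of [11,12] determine means up to a factor $e^{o(N)}$. We know of no rigorous large-$N$ asymptotics for the SPs of the Kac potential.

In this article we prove, for fixed $D\geq 3$, that the number $\mathcal N$ of real SPs satisfies
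$$
\frac{\mathcal N}{(D-1)^{N/2}}\xrightarrow{\ L^2\ }\kappa_D=e^{1-D/2}\,\frac{2\sqrt2}{\pi\sqrt D}\int_0^{\pi/2}\sqrt{1+(D-2)\sin^2\theta}\,d\theta. \tag{1}
$$
In particular $\operatorname{Var}\mathcal N=o((\mathbb E\mathcal N)^2)$. We also prove that minima occur with probability $e^{-(c_*+o(1))N^2}$, where
$$
c_*=\frac{45-11\sqrt{17}}{16}+\frac14\ln\frac{5+\sqrt{17}}4\approx0.184. \tag{2}
$$
Hence the Kostlan bound on minima fails for the Kac potential, whatever its constant prefactor.

Section II sets up the model and the tools. Section III states and proves the results, and Section IV concludes.

## II. The Kac Potential and Analytical Set Up

Let
$$V(X)=\sum_{|\alpha|\le D}a_\alpha X^\alpha,\qquad X\in\mathbb R^N,$$
with independent standard Gaussian $a_\alpha$. Put $n=N+1$ and $d=D-1$. The positive constants $c,C$ depend only on $D$. The letters $\xi,\xi_i$ denote independent standard Gaussians. An event is *overwhelmingly likely* if its complement has probability $O(n^{-p})$ for every $p$.

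### A. Kac–Rice formulas

Let $F(x_0,\dots,x_N)$ be the homogenisation of $V$, and let $g=(\partial_1F,\dots,\partial_NF)$. Almost surely, the SPs correspond to the antipodal pairs of zeros of $g$ on $S^N$. Let $J(x)$ be the absolute determinant of the derivative $g'(x):x^\perp\to\mathbb R^N$.

We consider either $k=1$ point $x$ or $k=2$ points $x\ne\pm y$. Let $\Sigma$ be the covariance matrix of the values of $g$ at these points; it is nondegenerate by the proof of Lemma 3. A superscript $\circ$ denotes conditioning on these values being zero. Set
$$
\rho_1=\frac{\Omega\,\mathbb E^\circ J(x)}{\sqrt{\det\Sigma}},\qquad
\rho_2=\frac{\Omega^2\,\mathbb E^\circ J(x)J(y)}{\sqrt{\det\Sigma}},\qquad
\Omega=\frac{|S^N|}{2(2\pi)^{N/2}}\sim\frac{(N/e)^{-N/2}}{\sqrt2}.
$$
Write $\langle\cdot\rangle$ for the average over independent uniform points of $S^N$. The Kac–Rice formulas [13, Ch. 6] read
$$\mathbb E\mathcal N=\langle\rho_1\rangle,\qquad \mathbb E\,\mathcal N(\mathcal N-1)=\langle\rho_2\rangle.$$
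Restrictions on the SPs are imposed by inserting indicators.

The derivatives of $F$ on $S^N$ are bounded by $C|a|$, so $J\le(C|a|)^N$. Under $\mathbb P^\circ$, the coefficient vector $a$ is standard Gaussian on a subspace of dimension at most $n^D$. Thus, for large $n$,
$$
\mathbb E^\circ\big[(C|a|)^{2N};\,|a|>n^D\big]\le e^{-cn^{2D}}. \tag{3}
$$

### B. Determinants of the GOE with a source

Let $G$ be an $m\times m$ matrix from the Gaussian orthogonal ensemble (GOE), with variance $1$ off the diagonal and $2$ on it. For real symmetric $A$, put
$$
\Delta(A)=\det(I+A^2/m)^{1/2},\qquad \nu_m=\tfrac43m^2(m/e)^m,\qquad \mu_m=\sqrt{8m/\pi}\,(m/e)^{m/2}.
$$
The gradient of $\ln\Delta$ has Frobenius norm at most $\|A\|_F/m$. This gives the following fact.

(S) Among matrices with $\|A\|_F^2=O(m)$, the function $\Delta\ge1$ is bounded, and a perturbation of Frobenius norm $o(\sqrt m)$ changes it by $o(1)$.

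**Lemma 1.** (a) For every $A$, $\ \mathbb E\det(G+A)^2\le C\nu_me^{2\|A\|_F^2/m}$.

(b) If $\|A\|_F^2=O(m)$ and $\operatorname{tr}A=o(m)$, then
$$\mathbb E\det(G+A)^2\sim\nu_m\Delta(A)^2,\qquad \mathbb E|\det(G+A)|\sim\mu_m\Delta(A).$$

*Proof.* The duality of Desrosiers [14, Prop. 1], with two determinants and Dyson index $1$, states that
$$
\mathbb E\det(G+A)^2=\frac1{24\pi}\iint(t_1-t_2)^4\prod_{j=1,2}\det(A+it_j)\,e^{-t_j^2/2}\,dt_j .
$$
Let $s=\|A\|_F^2/m$. The AM–GM inequality gives $|\det(A+it)|\le(t^2+s)^{m/2}$. Also $r^me^{-r^2/2}\le(m/e)^{m/2}e^{-(r-\sqrt m)^2/2}$ for $r\geq0$. Taking $r^2=t^2+s$ yields
$$
|\det(A+it)|\,e^{-t^2/2}\le e^s(m/e)^{m/2}e^{-(|t|-\sqrt m)^2/4}.
$$
This proves (a). It also shows that, in (b), the region $t_1t_2>0$ is negligible and dominated convergence applies near $\pm(\sqrt m,-\sqrt m)$. For $|\lambda|=O(m^{-1/2})$,
$$\partial_\lambda\ln\det(I+i\lambda A)=i\operatorname{tr}A+O(|\lambda|\|A\|_F^2)=o(m).$$
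So when $t_1=\sqrt m+O(1)$ and $t_2=-\sqrt m+O(1)$, the two determinants have product $(1+o(1))|t_1t_2|^m\Delta(A)^2$. Laplace's method gives the first formula of (b).

For the second formula we trade the modulus for a square, in the spirit of [2]. Put $M=G+A$ and let $\omega$ be uniform on $S^{m-1}$. Computing the volume of the ellipsoid $\{|Mw|\le1\}$ in polar coordinates gives
$$|\det M|=\mathbb E_\omega\big[(\det M)^2\,|M\omega|^{-m}\big].$$
Given $\omega$, the vector $M\omega$ has mean $A\omega$ and covariance $I+\omega\omega^T$. It is independent of the compression $G'+A'$ of $M$ to $\omega^\perp$.

Write $M\omega=r\sigma$ with $|\sigma|=1$, and $\sigma=\chi\omega+b$ with $b\perp\omega$. Then $\det M=r\chi\det(G'+A'')$, where $A''=A'-(r/\chi)bb^T$. Consequently
$$
\mathbb E|\det M|=\frac{|S^{m-1}|\,\nu_{m-1}}{\sqrt2\,(2\pi)^{m/2}\,m}\int_0^\infty\mathbb E_{\omega,\sigma}\big[e^{-Q/2}\,\Xi\big]\,r\,dr. \tag{4}
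$$
Here $\sigma$ is uniform and independent of $\omega$, and
$$
Q=|r\sigma-A\omega|^2-\tfrac12(r\chi-\omega\cdot A\omega)^2,\qquad
\Xi=\frac{m\chi^2}{\nu_{m-1}}\,\mathbb E\det(G'+A'')^2 .
$$

Fix $r$. The variables $|A\omega|$ and $|A\sigma|$ have bounded moments of every order, and $\sqrt m\chi$ tends to a standard Gaussian. Both $\sigma\cdot A\omega$ and $\omega\cdot A\omega$ tend to $0$ in probability. Hence $Q=r^2+|A\omega|^2+o_P(1)$.

Up to errors of Frobenius norm $O_P(1)$, the matrix $A$ equals its compression to $\{\omega,b\}^\perp$, and $A''$ is the direct sum of that compression and the scalar $-r/\chi$. The first formula of (b) and (S) therefore give
$$\Xi=\Delta(A)^2(m\chi^2+r^2)+o_P(1).$$

For domination, note that $\det(G'+A'-\lambda bb^T)$ is affine in $\lambda$. Applying (a) at $\lambda=0$ and $\lambda=\sqrt m$ gives $\Xi=O(m\chi^2+r^2)$. Moreover $Q\ge\frac12(r-|A\omega|)^2$. So the limit passes through the integral in (4).

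Now $\chi$ is independent of $\omega$, and $\mathbb E m\chi^2=1$. Writing $\omega$ as a normalised Gaussian vector shows that $\mathbb Ee^{-|A\omega|^2/2}=\Delta(A)^{-1}+o(1)$. The integral in (4) is thus $3\Delta(A)+o(1)$. By Stirling's formula, its prefactor is asymptotic to $\mu_m/3$. ∎

We also need bordered matrices. For symmetric $M$, let $T_j(M)$ be the product of its $m-j$ largest singular values. For a fixed integer $r$, put $T=\sum_{j\le r}T_j$.

**Lemma 2.** (a) Suppose $\mathcal M$ is obtained from $M$ by adding $r$ rows and $r$ columns with entries bounded by $L\ge1$. Then $|\det\mathcal M|\le((m+r)L)^{2r}\,T(M)$. If one added column is bounded by $\epsilon L$, the bound gains a factor $\epsilon$. Furthermore,
$$\mathbb E\,T(G+A)^2\le C_rm^r\nu_me^{2\|A\|_F^2/m}.$$

(b) Fix $k\in\{1,2\}$. Let $B$ be $m\times k$, and let $Z$ be symmetric and $k\times k$. Assume that
$$
\|A\|_F^2/m\to\beta,\quad \|A\|_{\rm op}=o(\sqrt m),\quad \operatorname{tr}A=o(m),\quad B^TB/m\to I,\quad Z=o(\sqrt m).
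$$
If $v$ is the first basis vector of $\mathbb R^k$, then, uniformly in $\theta\in\mathbb R$,
$$
\mathbb E\left|\det\begin{pmatrix}Z-\theta vv^T&B^T\\B&G+A\end{pmatrix}\right|\sim e^{\beta/2}\mu_{m+k-1}\sqrt{m+\theta^2}.
$$

*Proof.* (a) Expand along the added rows and columns. Every minor of $M$ of order $m-j$ is at most $T_j(M)$ in modulus. This gives the bounds on $\det\mathcal M$.

Differentiating $\det M$ along $j$ eigenprojections shows that $T_j(M)\le|\nabla^j\det M|$. A polynomial $P$ of degree at most $m$ in standard Gaussians satisfies $\mathbb E|\nabla P|^2\le m\,\mathbb EP^2$, by its Hermite expansion. Iterate this inequality and use Lemma 1(a).

(b) Put $\sqrt m\,Y$ in the upper left corner, with $Y$ fixed, symmetric and invertible. The Schur complement is $G+A-BY^{-1}B^T/\sqrt m$. Compressing $A$ to the orthogonal complement of the range of $B$ changes it by $o(\sqrt m)$ in Frobenius norm. Also $\Delta(A)\to e^{\beta/2}$. By Lemma 1(b) and (S),
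$$
\frac{\mathbb E|\det|}{\mu_mm^{k/2}}\longrightarrow e^{\beta/2}|\det(Y+iI)|. \tag{5}
$$
The normalised determinant is a polynomial in $Y$ of degree at most $k$. Interpolation at finitely many invertible $Y$ shows that its coefficients are bounded in $L^1$. Hence (5) holds locally uniformly in all $Y$.

With the corner $Z-\theta vv^T$, the normalised determinant has the form $P_0+\theta P_1/\sqrt m$. The seminorms $(s_0,s_1)\mapsto\mathbb E|s_0P_0+s_1P_1|$ converge to $e^{\beta/2}(s_0^2+s_1^2)^{1/2}$ on the line $s_0=1$. They therefore converge uniformly on the unit circle. Finally, $\mu_mm^{(k-1)/2}\sim\mu_{m+k-1}$. ∎

### C. Covariances at arbitrary points

Let $\Gamma_j$ be the $k\times k$ matrix, indexed by the chosen points, with entries $\sum_{|\alpha|=j}x^\alpha y^\alpha$. Put
$$z_i=x_i^2,\qquad h_x=\sum_{|\alpha|=D-2}x^{2\alpha}\in[1/(D-2)!,\,1].$$
For $k=2$, put $q=x\cdot y$ and $\epsilon=\sqrt{1-q^2}$. Let $\tau$ be the length of the projection of $e_0$ onto $\operatorname{span}(x,y)$.

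Let $W$ be the orthogonal complement of $e_0$ and of all vectors $(x_i^jy_i^l)_i$ with $1\le j+l\le2D$. When $k=1$, take $y=x$ here. Then $m=\dim W\ge n-C$.

**Lemma 3.** (a) Under $\mathbb P^\circ$, the compression of $H=\nabla^2F(x)$ to $W$ has the law of $\sqrt{h_x}\,(G+A)$. Here $A$ is a centred Gaussian matrix independent of $G$. Its covariance operator has norm at most $C$, and
$$\mathbb E\|A\|_F^2\le Cn,\qquad\mathbb E(\operatorname{tr}A)^2\le2m+C.$$

(b) For $k=1$, $\det\Sigma\ge c\,(h_x/d)^N$. For $k=2$,
$$\det\Sigma\ge c\,\epsilon^2\tau^{10/3}\big[d^{-2}h_xh_y\,\epsilon^2(1+cq^2)\big]^N.$$

*Proof.* Write $[t^j]$ for the coefficient of $t^j$. Then $\mathbb EF(x)F(y)=[t^D]\Phi$, where
$$\Phi=\prod_iu_i,\qquad u_i=(1-tx_iy_i)^{-1}.$$
With $w_i=ty_iu_i$, we have
$$\partial_{x_i}\Phi=w_i\Phi,\qquad \partial_{x_i}\partial_{x_j}\Phi=(1+\delta_{ij})w_iw_j\Phi,\qquad\partial_{y_i}w_i=tu_i^2.$$
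At the chosen points, $w$ is orthogonal to $W$ modulo $t^{D+1}$.

(a) Let $M$ be symmetric and supported on $W$. Write $\operatorname{tr}MH=Y_1+Y_2$, where $Y_2=\frac12\sum M_{ii}H_{ii}$. Then
$$\mathbb EY_1F(y)=[t^D]\,\Phi\,w^TMw.$$
Since $Mw=0$ at the chosen points, $Y_1$ is independent of the gradients there. Differentiating twice in $y$ gives
$$\mathbb EY_1H_{ij}=2s_{ij}M_{ij},\qquad s_{ij}=[t^{D-2}]\,\Phi u_i^2u_j^2\big|_{y=x}.$$
It follows that
$$
\operatorname{Var}^\circ(\operatorname{tr}MH)=2\sum_{i,j}s_{ij}M_{ij}^2+\sum_is_{ii}M_{ii}^2+\operatorname{Var}^\circ Y_2 .
$$
We have $h_x\le s_{ij}\le h_x+C(z_i+z_j)$. Also $\mathbb EH_{ii}^2=4h_x+O(z_i)$, and $\mathbb EH_{ii}H_{jj}=O(z_iz_j)$ for $i\ne j$. Hence $\operatorname{Var}^\circ Y_2\le\sum(h_x+Cz_i)M_{ii}^2$, and
$$
0\le\operatorname{Var}^\circ(\operatorname{tr}MH)-2h_x\|M\|_F^2\le2h_x\sum_iM_{ii}^2+C\sum_{i,j}(z_i+z_j)M_{ij}^2 .
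$$
The left inequality gives the decomposition. The quadratic form on the right has norm $O(1)$ and trace $O(n)$. At the orthogonal projection onto $W$, its value is at most $2h_xm+C$. This proves (a).

(b) For $b,b'\in W$, the covariance of $b\cdot\nabla F(x)$ and $b'\cdot\nabla F(y)$ is $[t^d]\,\Phi\sum b_ib_i'u_i^2$. Expanding $u_i^2$ writes it as a sum of positive semidefinite kernels, the first of which is $\Gamma_d\otimes I$. So all but $C$ eigenvalues of $\Sigma$ relative to $\Gamma_d\otimes I_N$ are at least $1$.

To bound the others, replace the coefficient variances $1$ by $1/\alpha!$. This changes both quadratic forms by bounded factors and produces the Kostlan model. For $k=1$, it shows that all relative eigenvalues are at least $c$.

For $k=2$, the form $\Sigma(b,b')$ becomes a multiple of $\|\ell_b\ell_x^d+\ell_{b'}\ell_y^d\|^2$. Here $\ell_b$ is the linear form defined by $b$, and the norm is the orthogonally invariant Bombieri norm. Let $P=\operatorname{span}(x,y)$. Choose an orthonormal basis of $e_0^\perp$ consisting of

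- a vector $p_1\in P$;
- a vector $\sqrt{1-\tau^2}\,p_2+\tau p_3$, with unit vectors $p_2\in P$ and $p_3\perp P$;
- vectors orthogonal to $P$ and $p_3$.

In this basis, put $\varphi_j=b_j\ell_x^d+b_j'\ell_y^d$. The reference form is comparable to $\sum\|\varphi_j\|^2$, and $\Sigma$ is comparable to
$$
\big\|\ell_{p_1}\varphi_1+\sqrt{1-\tau^2}\,\ell_{p_2}\varphi_2\big\|^2+\tau^2\|\varphi_2\|^2+\sum_{j\ge3}\|\varphi_j\|^2 .
$$
The ratio is at least $c$ on the subspace $\varphi_2=0$, which has codimension two. It is at least $c\tau^2$ everywhere.

The ratio is also at least $c\epsilon^6$. Indeed, cubic Hermite interpolation realises any gradients at $x,y$ within $P$ by a binary form of degree $D$ whose norm is at most $C\epsilon^{-3}$ times that of the data. The components orthogonal to $P$ lose only a factor $\epsilon^2$. Since $\max(\tau^2,\epsilon^6)\ge\tau^{5/3}\epsilon$, we obtain
$$\det\Sigma\ge c\,\epsilon^2\tau^{10/3}(\det\Gamma_d)^N.$$

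It remains to bound $\Gamma_d$. Let $\Pi_j$ have entries $\sum_i(x_iy_i)^j$, and let $\odot$ be the entrywise product. Newton's identity and the Schur product theorem give
$$d\,\Gamma_d=\sum_{j=1}^d\Pi_j\odot\Gamma_{d-j}\succeq\Pi_1\odot\Gamma_{d-1}.$$
For $k=1$, this says $\Gamma_d\ge h_x/d$. For $k=2$, it gives
$$d^2\det\Gamma_d\ge h_xh_y\epsilon^2+q^2\det\Gamma_{d-1}.$$
Comparison with the Kostlan variances gives $\det\Gamma_{d-1}\ge c(1-q^{2(d-1)})\ge c\epsilon^2$, because $d\ge2$. ∎

## III. Results and Discussion

### A. Average number of real SPs and its variance

For an SP $X$, put $s(X)=\sqrt{n/(1+|X|^2)}$, which equals $\sqrt n\,|x_0|$ at the corresponding points of $S^N$. Define
$$f(s)=\frac{2e^{1-D/2}}{\sqrt{\pi D}}\;\mathbb E\sqrt{s^2+d\,\xi^2}.$$

**Theorem 1.** For an interval $I\subset[0,\infty)$, let $\mathcal N_I$ count the real SPs with $s(X)\in I$. Then
$$d^{-N/2}\,\mathcal N_I\longrightarrow\mathbb E\big[f(\xi);\,|\xi|\in I\big]\quad\text{in }L^2.$$
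In particular, (1) holds.

The constants are $\kappa_3\approx0.60$, $\kappa_4\approx0.36$ and $\kappa_5\approx0.22$. The proof uses the second moment method, as in [8,9]. It needs a bound valid everywhere and a sharp estimate at typical points.

**Proposition 4.** At all points,
$$\rho_1\le n^Cd^{N/2},\qquad\rho_2\le n^Cd^N\tau^{-5/3}\epsilon^{1-N}(1+cq^2)^{-N/2}.$$

*Proof.* The matrix of $g'(x)$ is the compression of $H$ to $W$, with a bounded number of added rows and columns. If $k=2$, replace $y$ by $-y$ if necessary, so that $q\ge0$. The unit tangent at $x$ towards $y$ is orthogonal to $W$. Since $g(x)=g(y)=0$, Taylor's formula bounds the corresponding column by $C\epsilon|a|$.

Use Lemma 2(a) on the event $|a|\le n^D$, and (3) off it. Lemma 3(a) gives $\mathbb Ee^{2\|A\|_F^2/m}\le C$ for large $n$. We obtain
$$\mathbb E^\circ J(x)^2\le n^CN!\,h_x^N,$$
with an extra factor $\epsilon^2$ when $k=2$. Now apply Cauchy–Schwarz, Lemma 3(b) and $\Omega^2N!\le n^C$. ∎

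Put $\delta=(\ln n)^2/n$ and $p=\sum z_i^2$. Call $x$ *regular* if
$$x_0\ne0,\qquad\max z_i\le\delta,\qquad|np-3|\le n^{-1/4}.$$
A uniform point is overwhelmingly likely to be regular, as one sees by writing it as a normalised Gaussian vector. Call a pair regular if both points are regular and $q^2\le\delta$.

**Proposition 5.** Uniformly over regular points and pairs,
$$
\rho_1\sim d^{N/2}f(\sqrt n\,x_0),\qquad\rho_2\le(1+o(1))\,d^Nf(\sqrt n\,x_0)f(\sqrt n\,y_0).
$$

*Proof.* Multiply $F$ by $\sqrt{(D-2)!}$, which leaves $\rho_k$ unchanged. Split it as $K+R$, where $K$ and $R$ are independent, with coefficient variances $(D-2)!/\alpha!$ and $(D-2)!\,(1-1/\alpha!)$ respectively. The part $K$ is invariant, with covariance $(x\cdot y)^D/(Dd)$. A similar separation of an invariant Gaussian component is used in [12].

*Step 1: the remainder.* Only monomials with a repeated variable occur in $R$. The leading contributions come from those with exactly one squared variable. For $i\ne j$,
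$$
\begin{aligned}
\operatorname{Var}\partial_iR&=2z_i+\tfrac12(D-2)p+O(\delta^2),\\
\operatorname{Var}\partial_i\partial_jR&=2(D-2)(z_i+z_j)+\tbinom{D-2}2p+O(\delta^2),\\
\operatorname{Var}\partial_i^2R&=2+O(\delta).
\end{aligned}
$$
Summing gives $\mathbb E|\nabla R|^2\to\beta_1$ and $n^{-1}\mathbb E\|\nabla^2R\|_F^2\to\beta_2$, where
$$
\beta_1=2+\tfrac32(D-2),\qquad\beta_2=2+4(D-2)+\tfrac32(D-2)(D-3).
$$
Note that $\beta_2-d\beta_1=2-D$.

Each coefficient enters at most $D^2$ of these derivatives. By Cauchy–Schwarz, the covariance operators of $\nabla R$ and of the off-diagonal part of $\nabla^2R$ have norm $O(\delta)$. That of $\nabla^2R$ has norm $O(1)$. Use Gaussian concentration, together with a net argument for the off-diagonal part. It is then overwhelmingly likely that
$$
\|\nabla^2R\|_F^2=(\beta_2+o(1))n,\qquad\|\nabla^2R\|_{\rm op}\le n^{1/4},\qquad|\operatorname{tr}\nabla^2R|\le n^{3/4}. \tag{6}
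$$

*Step 2: the gradients.* We have
$$\mathbb E\,\nabla K(x)\nabla K(y)^T=q^dI/d+q^{d-1}yx^T.$$
Write $\bar x=(x_1,\dots,x_N)$. Then $d\Sigma$ is a block diagonal matrix with blocks $I+d\bar x\bar x^T$, plus an error. The error has Frobenius norm $o(1)$ and trace $kd\beta_1+o(1)$. Hence
$$
\|\Sigma^{-1}\|_{\rm op}\le C,\qquad\det\Sigma\sim\big(d^{-N}De^{d\beta_1}\big)^k. \tag{7}
$$
Let $\gamma_x=\partial_0F(x)$. Its covariance vector with the values of $g$ has norm $o(1)$. So under $\mathbb P^\circ$, the $k$ variables $\gamma$ have covariance matrix $I/d+o(1)$.

*Step 3: the Hessians.* Let $U$ be the span of $e_0$ and the chosen points, and now put $m=\dim U^\perp=N-k$. Group the terms of $K$ by their degree in coordinates on $U^\perp$. By invariance, the groups are independent.

The group of degree two determines the compressions $G_x,G_y$ of $\nabla^2K(x),\nabla^2K(y)$ to $U^\perp$. These are GOE matrices with entrywise correlation $q^{D-2}$. Let $\mathcal F$ be generated by $R$ and the other groups. The gradients and all other blocks of the Hessians are $\mathcal F$-measurable. On $x^\perp=(U\cap x^\perp)\oplus U^\perp$, we can thus write
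$$H|_{x^\perp}=\begin{pmatrix}Z&B^T\\B&G_x+A\end{pmatrix},$$
where $A,B,Z$ are $\mathcal F$-measurable.

Before conditioning, this matrix is an $N\times N$ GOE plus the compression of $\nabla^2R$. By (6), the hypotheses of Lemma 2(b), with $\beta=\beta_2$, are overwhelmingly likely to hold.

Conditioning amounts to subtracting the linear regression on the values of $g$, and it leaves $G_x,G_y$ untouched. For symmetric $M$ supported on $x^\perp$,
$$
\mathbb E\big[\operatorname{tr}(M\nabla^2K(x))\,\nabla K(y)\big]=2q^{D-2}My+(D-2)q^{D-3}(y^TMy)\,x .
$$
This map vanishes for $y=x$. For a regular pair, its squared Hilbert–Schmidt norm is at most $C(nq^2+1)$. The corresponding quantity for $R$ is at most $C\,\mathbb E|\nabla R|^2\le C$.

By (7), the regression therefore has mean squared Frobenius norm $O(\ln^2n)$. It is overwhelmingly likely to have norm below $n^{1/4}$. So the hypotheses of Lemma 2(b) still hold under $\mathbb P^\circ$, on an overwhelmingly likely event $\mathcal E\in\mathcal F$. We include in $\mathcal E$ the bounds $|\gamma|\le\ln n$.

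*Step 4: one determinant.* Write $e_0=x_0x+\sqrt{1-x_0^2}\,v$, where $v\in U\cap x^\perp$ is a unit vector. When $g(x)=0$, Euler's identity gives $Hx=d\gamma_xe_0$. For the rows of $g'(x)$, use the vector $\sqrt{1-x_0^2}\,x-x_0v$ and a basis of $\{x,v\}^\perp$. This gives
$$
J(x)=|x_0|\,\big|\det(H|_{x^\perp}-\theta vv^T)\big|,\qquad\theta=(1-x_0^2)\,d\gamma_x/x_0 .
$$
Put $\psi_x=(nx_0^2+d^2\gamma_x^2)^{1/2}$. On $\mathcal E$, Lemma 2 yields
$$
\mathbb E^\circ[J(x)\mid\mathcal F]\sim e^{\beta_2/2}\mu_{N-1}\psi_x,\qquad\mathbb E^\circ[J(x)^2\mid\mathcal F]\le n^C\mu_{N-1}^2. \tag{8}
$$
For the second bound, apply Lemma 2(a) directly to $g'(x)$.

Without restricting to $\mathcal E$, the same lemma bounds $\mathbb E^\circ[J^2\mid\mathcal F]/\mu_{N-1}^2$ by $(nL)^Ce^{2\|A\|_F^2/m}$, where $L\geq1$ bounds the border entries. This variable has polynomially bounded $L^2$ norm. By Cauchy–Schwarz, the complement of $\mathcal E$ contributes negligibly to both $\rho_1$ and $\rho_2$.

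Now combine (7), (8) and $\Omega\mu_{N-1}\to2/\sqrt\pi$:
$$
\rho_1\sim\frac{2\,d^{N/2}}{\sqrt{\pi D}}\,e^{(\beta_2-d\beta_1)/2}\;\mathbb E\sqrt{nx_0^2+d\xi^2}=d^{N/2}f(\sqrt n\,x_0).
$$

*Step 5: two determinants.* Given $\mathcal F$, the variables $J(x)$ and $J(y)$ are functions of $G_x$ and $G_y$. Put $\varrho=|q|^{D-2}$. Nelson's hypercontractive inequality [15] states that nonnegative functions of two standard Gaussian vectors with correlation $\pm\varrho$ satisfy
$$\mathbb E\,J_1J_2\le\|J_1\|_{1+\varrho}\|J_2\|_{1+\varrho}.$$
Hölder's inequality gives $\|J\|_{1+\varrho}\le\|J\|_1^{1-\vartheta}\|J\|_2^{\vartheta}$, where $\vartheta=2\varrho/(1+\varrho)\le2\sqrt\delta$. We have $n^{C\vartheta}\to1$ and $\psi^{1-\vartheta}\le\psi+\vartheta$. So on $\mathcal E$, (8) implies
$$
\mathbb E^\circ[J(x)J(y)\mid\mathcal F]\le(1+o(1))\,e^{\beta_2}\mu_{N-1}^2(\psi_x+\vartheta)(\psi_y+\vartheta).
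$$
By Step 2, $(\gamma_x,\gamma_y)$ can be coupled to two independent $N(0,1/d)$ variables with $L^2$ error $o(1)$. Each $\psi$ is Lipschitz in $\gamma$ and has mean at least $c$. The expectation therefore factorises up to $1+o(1)$, and (7) gives the bound on $\rho_2$. ∎

*Proof of Theorem 1.* By Proposition 4, irregular points contribute $o(d^{N/2})$ to $\langle\rho_1\rangle$.

For pairs, $q$ has density at most $C\sqrt n\,\epsilon^{N-2}$. The variable $\tau$ is independent of $q$. Its square has the $\mathrm{Beta}(1,(n-2)/2)$ law, so $\mathbb E\tau^{-11/6}\le Cn$. Pairs with $q^2>\delta$ therefore contribute at most
$$n^Cd^N(1+c\delta)^{-N/2}\int_{-1}^1\frac{dq}{\sqrt{1-q^2}}=o(d^N).$$
Given $q$, each of $x,y$ is uniform. Hölder's inequality with exponents $11/10$ and $11$ shows that the remaining irregular pairs also contribute $o(d^N)$.

Let $\kappa_I=\mathbb E[f(\xi);|\xi|\in I]$. The variable $\sqrt n\,x_0$ tends to a standard Gaussian, and $f$ grows linearly. Proposition 5 thus gives
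$$\mathbb E\mathcal N_I=(\kappa_I+o(1))d^{N/2},\qquad\mathbb E\mathcal N_I^2\le(\kappa_I^2+o(1))d^N.$$
This proves convergence in $L^2$. Polar coordinates give $\mathbb Ef(\xi)=\kappa_D$. ∎

The same proof covers the Kostlan potential. There $R=0$, and Lemma 3 holds with $\Phi=e^{t\,x\cdot y}$, $u_i=1$ and $A=0$. The limit is $e^{D/2-1}\kappa_D$, which replaces the upper bound of [6] by exact asymptotics. So in high dimension, a Kac potential has fewer SPs than a Kostlan potential only by the constant factor $e^{1-D/2}$.

### B. Average number of minima and of de Sitter minima

Let $\mathcal N_{\min}$ count the local minima. Let $\mathcal N_{\rm dS}$ count those at which $V>0$.

**Theorem 2.** For $\mathcal Z=\mathcal N_{\min}$ or $\mathcal Z=\mathcal N_{\rm dS}$, each of $\mathbb E\mathcal Z$, $\operatorname{Var}\mathcal Z$ and $\mathbb P(\mathcal Z\ge1)$ equals $e^{-(c_*+o(1))N^2}$, with $c_*$ given by (2).

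We use the following known result. For $0\le s\le2$,
$$
\lim_{m\to\infty}m^{-2}\ln\mathbb P(G+s\sqrt m\,I\succeq0)=-\Psi(s). \tag{9}
$$
With $s=3\sqrt u-1/\sqrt u$ and $u\in[\frac13,1]$, the rate is
$$\Psi(s)=\tfrac14\Big(\tfrac1u-\tfrac92+5u-\tfrac32u^2-\ln u\Big).$$
This is the formula of Dean and Majumdar [16], reparametrised. See [17,18] for the mathematical theory of such limits. Note that $\Psi(0)=(\ln3)/4$ and $\Psi(2)=0$.

*Proof.* The derivative of $s^2/4+\Psi(s)$ with respect to $u$ is
$$-\frac{(3u+1)(u^2-5u+2)}{4u^2}.$$
The minimum is therefore attained at $u=(5-\sqrt{17})/2$. Its value is $(11u-5)/8-\frac14\ln u=c_*$. Let $s_*$ be the minimiser.

*Upper bound.* Represent each SP by the point of $S^N$ with $x_0>0$. Its Hessian is a positive multiple of the compression of $H$ to $e_0^\perp$. So at a minimum, $H|_W\succeq0$. The Kac–Rice formula, (3) and Lemma 3 give
$$
\mathbb E\mathcal N_{\min}\le e^{CN\ln N}\Big(\sup_x\mathbb P(G+A\succeq0)+e^{-cn^{2D}}\Big). \tag{10}
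$$
For deterministic $A$, the function $\pi(A)=\mathbb P(G+A\succeq0)$ is log-concave, by Prékopa's theorem [19]. It is also invariant under orthogonal conjugation. Averaging over conjugations gives
$$\pi(A)\le\pi\big(m^{-1}(\operatorname{tr}A)\,I\big).$$
By Lemma 3(a), uniformly in $x$,
$$\mathbb P\big(m^{-3/2}\operatorname{tr}A\ge s\big)\le e^{-(1+o(1))m^2s^2/4}\qquad(s\ge0).$$
Divide the possible values of $m^{-3/2}\operatorname{tr}A$ into $(-\infty,0]$, $[2,\infty)$ and finitely many short subintervals of $[0,2]$. Apply (9) and the monotonicity of $\pi$ on each piece, and let the mesh tend to zero. This gives $\mathbb E\mathcal N_{\min}\le e^{-(c_*+o(1))N^2}$.

*Lower bound.* The matrix $\nabla^2V(0)$ has variance $1$ off the diagonal and $4$ on it. We may write it as $G+\sqrt2\operatorname{diag}(\xi_i)$. Consider five independent events:

1. $G+s_*\sqrt N\,I\succeq0$.
2. $\sqrt2\,\xi_i\ge s_*\sqrt N+1$ for all $i$.
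3. $|\nabla V(0)|\le n^{-4D}$.
4. The coefficients of degree at least three have Euclidean norm at most $n^D$.
5. $V(0)\ge1$.

The first two have joint probability $e^{-(c_*+o(1))N^2}$. The last three have joint probability at least $e^{-CN\ln N}$.

On their intersection, $\nabla^2V(0)\succeq I$. With $r=n^{-2D}$ and $n$ large,
$$V(X)-V(0)\ge\tfrac12r^2-n^{-4D}r-Cn^Dr^3>0\qquad\text{for }|X|=r.$$
Throughout this ball, $V$ is positive and has a positive definite Hessian. The ball therefore contains a de Sitter minimum.

This settles the means and the probabilities. For the variances, Bézout's theorem gives $\mathcal Z\le d^N$, and hence
$$\mathbb P(\mathcal Z=0)\,\mathbb P(\mathcal Z\ge1)\le\operatorname{Var}\mathcal Z\le d^N\,\mathbb E\mathcal Z.\qquad∎$$

The Kostlan bound used in [5] is thus exceeded by the factor $e^{((\ln3)/4-c_*+o(1))N^2}$, whose exponent is about $0.09N^2$. The cause is the excess variance on the diagonal of the Hessian, which makes it cheaper to shift the whole spectrum. A similar competition between a scalar shift and the GOE cost occurs in isotropic landscapes [20]. Requiring $V>0$ costs nothing at this order.

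### C. Index and Hessian eigenvalues

For $X\in\mathbb R^N$, put $\lambda(X)^2=N\sum_{|\alpha|\le D-2}X^{2\alpha}$.

**Theorem 3.** For each $\eta>0$ there is $c_\eta>0$ such that, for large $N$, the following holds with probability at least $1-e^{-c_\eta N^2}$. At every real SP, the spectral distribution of $\nabla^2V(X)/\lambda(X)$ is within Kolmogorov distance $\eta$ of the semicircle law on $[-2,2]$. In particular, the index of every SP is within $\eta N$ of $N/2$.

*Proof.* By homogeneity, the matrix in question is $H|_{e_0^\perp}/\sqrt{Nh_x}$. As in (10), it suffices to bound the conditional probability of failure at each $x$ by $e^{-c'N^2}$, with $c'>0$ depending only on $\eta$ and $D$.

By interlacing, compression to $W$ changes the spectral distribution by $O(1/N)$. For any $\eta'>0$, Lemma 3(a) gives $\|A\|_F\le\eta'm$ outside an event of probability $e^{-c\eta'^2m^2}$. By the Hoffman–Wielandt inequality, the spectral distributions of $(G+A)/\sqrt m$ and $G/\sqrt m$ are then within Wasserstein distance $\eta'$.

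The latter distribution leaves a fixed neighbourhood of the semicircle law with probability exponentially small in $m^2$ [17]. Since that law has a bounded density, a sufficiently small $\eta'$ gives the claim. ∎

By Proposition 4, all but a vanishing fraction of the SPs are regular. At regular SPs,
$$\lambda(X)\sim\frac{N^{(D-1)/2}}{\sqrt{(D-2)!}}\;s(X)^{2-D}.$$
Now pool the Hessian eigenvalues of all SPs, and divide them by $N^{(D-1)/2}/\sqrt{(D-2)!}$. By Theorems 1 and 3, their distribution converges weakly, in probability, to the law of $S\,s^{2-D}$. Here $S$ is semicircular, and $s>0$ is independent of $S$ with density proportional to $f(s)e^{-s^2/2}$.

Since $f(0)>0$, the tail probability of this law decays as the power $-1/(D-2)$. Its density decreases away from zero. The cleft at zero seen in the histograms of [5] therefore does not survive on this scale.

## IV. Conclusions and Outlook

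For every fixed $D\ge3$, a Kac potential in many variables typically has $(\kappa_D+o(1))(D-1)^{N/2}$ real SPs, all of index $N/2+o(N)$. Minima and de Sitter minima are rare at the rate $c_*$, which does not depend on $D$. The Kac and Kostlan models differ by a constant factor in their numbers of SPs, but by a factor exponential in $N^2$ in their numbers of minima.

These results are asymptotic and give no error bounds at the sizes computed in [5]. We have shown that the relative variance of $\mathcal N$ vanishes, but we have not found its order or a central limit theorem. The arguments also do not cover growing degree or non-Gaussian coefficients.
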